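\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}

\title{Faster Asymmetric and Decremental $k$-Center on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a static undirected graph with $m$ edges, $k$-center can be approximated
as well as possible in $\Ot(m)$ time. We give comparable guarantees in two
harder settings.
\begin{itemize}
\item Our main result is a randomized $\Ot(m)$-time algorithm for
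\emph{asymmetric} $k$-center, that is, $k$-center on directed graphs, with
approximation ratio $\log^* k+O(1)$. It opens at most $k$ centers, and its
ratio matches the $\log^* n-O(1)$ hardness of Chuzhoy et
al.~\cite{CGHKKKN05} up to an additive constant. The earlier algorithms for
general $k$~\cite{PV98,Archer01} need at least quadratic time.

\item For undirected graphs under edge deletions, we maintain a
$(2+\eps)$-approximation in $m^{1+o(1)}$ total time against an oblivious
adversary. The previous bound, achieved deterministically by Cruciani et
al.~\cite{CFGNS24}, is $k\cdot m^{1+o(1)}$.
\end{itemize}
Both algorithms follow the approach of Forster, Nazari, Rao and
Skarlatos~\cite{FNRS26}, which runs a greedy selection of centers with a
super-source shortest-path structure and truncated Dijkstra searches. The new
ingredient is a bound on these searches that does not require disjoint balls.
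\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E,w)$ be a graph with $n$ vertices and $m$ edges, and let $k$ be a
positive integer. The \emph{$k$-center} problem asks for a set $C\subseteq V$
of at most $k$ vertices that minimizes
\[
  \cost(C)=\max_{v\in V}\dist(C,v),
  \qquad\text{where }\dist(C,v)=\min_{c\in C}\dist(c,v).
\]
We write $\OPT$ for the minimum. If $G$ is directed, as a road network with
one-way streets is, then $\dist(u,v)$ and $\dist(v,u)$ may be unrelated, and
the problem is called \emph{asymmetric $k$-center}.

Two questions have guided the work on these problems.
\begin{enumerate}
\item Which ratio can be reached in polynomial time? The answer is $2$ for
undirected graphs~\cite{Gon85,HS85,HN79} and $\Theta(\log^* n)$ for directed
graphs~\cite{PV98,Archer01,CGHKKKN05}.
\item Can that ratio be reached in time close to the size of the graph?
\end{enumerate}
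For static undirected graphs, the second question has a positive answer.
Thorup~\cite{Thorup05} and Abboud et al.~\cite{ACLM23} gave randomized
$\Ot(m)$-time algorithms. Recently Forster, Nazari, Rao and
Skarlatos~\cite{FNRS26} obtained ratio $2+\eps$ deterministically. For
directed graphs, to our knowledge, no subquadratic algorithm with a comparable
ratio was known for general $k$. For graphs that lose edges over time, the best
known bound has an extra factor $k$~\cite{CFGNS24}. This paper answers the
second question for directed graphs, and for edge deletions made by an
oblivious adversary.

On the technical side, we start from the way greedy clustering is implemented
in~\cite{FNRS26}. There, each candidate center is examined by a truncated
Dijkstra search, and each accepted center is attached to a super-source. A
single instance of the data structure of G\'orkiewicz and
Karczmarz~\cite{GK25} then tells which later candidates are forbidden. The
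searches are cheap in total because well-separated centers have disjoint balls.
This last fact is false in directed graphs, and also for balls taken at
different times in a changing graph. We replace it by an argument about the
number of centers that are still unused.

\subsection{Our Results and the State of the Art}

Throughout, edge weights are integers in $[1,W]$, and we assume $k<n\le m$. The
notation $\Ot(\cdot)$ hides factors polylogarithmic in $nW$. We call time
$\Ot(m)$ \emph{nearly-linear} and time $m^{1+o(1)}$ \emph{almost-linear}.
Logarithms are binary, and $\log^* x$ is the number of times $\log$ must be
applied to $x$ to reach a value of at most $1$. Table~\ref{tab:results} lists
the results.

\begin{table}[t]
\centering
\caption{New results and the closest earlier work. Decremental bounds are total
update times for constant $\eps$ and polynomially bounded weights.}
\label{tab:results}
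\smallskip
\begin{tabular}{lllll}
\toprule
\textbf{Problem} & \textbf{Approx.} & \textbf{Running time}
 & \textbf{Det./Rand.} & \textbf{Reference}\\
\midrule
Asymmetric, $k=1$ & $2$ & $\Ot(m)$ & Rand. & \cite{CG20}\\
Asymmetric & $O(\log^* n)$ & polynomial, $\Omega(n^2)$ & Det. & \cite{PV98}\\
 & $O(\log^* k)$ & polynomial, $\Omega(n^2)$ & Det. & \cite{Archer01}\\
 & $\log^* k+O(1)$ & $\Ot(m)$ & Rand. & \textbf{Theorem~\ref{thm:asym}}\\
\midrule
Decremental & $2+\eps$ & $k\cdot m^{1+o(1)}$ & Det. & \cite{CFGNS24}\\
 & $2+\eps$ & $m^{1+o(1)}$ & Rand. & \textbf{Theorem~\ref{thm:dec}}\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Asymmetric $k$-center problem.}
Panigrahy and Vishwanathan~\cite{PV98} found an $O(\log^* n)$-approximation,
and Archer~\cite{Archer01} improved the ratio to $O(\log^* k)$. These
algorithms work with all pairwise distances, so they need $\Omega(n^2)$ time
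even on sparse graphs. The case $k=1$ is the directed radius problem. It has
nearly-linear time algorithms with ratio $2+\eps$, by Backurs et
al.~\cite{BRSVW18}, and with ratio $2$, by Choudhary and Gold~\cite{CG20}. We
reach nearly-linear time for every $k$. The proof is in Section~\ref{sec:asym}.

\begin{theorem}\label{thm:asym}
There is a randomized algorithm that, given a weighted directed graph and an
integer $k\ge1$, runs in $\Ot(m)$ time and returns a set $C$ of at most $k$
vertices such that, with high probability,
$\cost(C)\le(\log^* k+O(1))\cdot\OPT$.
\end{theorem}

Chuzhoy et al.~\cite{CGHKKKN05} showed that ratio $\log^* n-O(1)$ is
unattainable in polynomial time unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\log\log n})$. Under the randomized form
of this assumption, even arbitrary polynomial time can therefore improve on
Theorem~\ref{thm:asym}, as a function of $n$, only in the additive constant.
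Our constant is large, and we have not tried to reduce it.

\subparagraph{Decremental $k$-center problem.}
Cruciani, Forster, Goranci, Nazari and Skarlatos~\cite{CFGNS24} introduced
$k$-center on graphs under edge updates. For deletions, they maintain a
$(2+\eps)$-approximation deterministically in $k\cdot m^{1+o(1)}$ total time.
The factor $k$ comes from restarting a shortest-path structure whenever a
center is opened. We remove it in Section~\ref{sec:dec}.

\begin{theorem}\label{thm:dec}
Fix $\eps>0$. There is a randomized algorithm that, given an integer $k\ge1$
and a weighted undirected graph undergoing edge deletions, explicitly maintains
a set $C$ of at most $k$ vertices with $\cost(C)\le(2+\eps)\cdot\OPT$. If the
deletions are chosen by an oblivious adversary, then its total update time is
$m^{1+o(1)}\operatorname{polylog}W$ with high probability.
\end{theorem}

The approximation guarantee holds for every outcome of the random choices and
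against every adversary. Obliviousness is needed only for the time bound. We do
not know how to obtain that bound against an adaptive adversary.

\section{Technical Overview}\label{sec:overview}

Both algorithms grow a set $I$ of centers, each of which is known to account
for a different optimal center. Call $\Delta=k-|I|$ the \emph{slack}. A
constant fraction of the slack is enough to hit every ball that contains more
than $\Ot(m/\Delta)$ edges. This is the sampling argument that keeps the bunches
of Thorup and Zwick~\cite{TZ05} small. We may therefore cut off every search
after $\Ot(m/\Delta)$ steps, and we can afford $\Ot(\Delta)$ searches however
much they overlap. We arrange that after this many searches either the current
task is complete or the slack has halved. So there are $O(\log k)$ phases, each
of nearly-linear size.

\subparagraph{Asymmetric approach.}
Let $R\ge\OPT$. In a directed graph, a vertex far from $I$ can be a useless
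center, since it may have no outgoing edges. The remedy of~\cite{PV98} is to
open a vertex $x$ only if it quickly reaches every vertex that reaches $x$
within distance $R$. Such an $x$ also reaches its own optimal center. When no
more such vertices are found, the remaining optimal centers cover one another
so well that a fraction of them would suffice. This leaves room for the loss
incurred by a recursive set cover algorithm.

We cannot afford to test every vertex. Instead, we test only the
$O(\Delta\log n)$ vertices of an approximate cover, and we abandon any test
whose search grows too large. The tests that pass go through the forbidding
loop of~\cite{FNRS26}. The main step of the analysis, Lemma~\ref{lem:structure},
shows that these few truncated tests already have the effect that we need.

The set cover steps must also run without listing all balls. Sketch-based
methods for covering by balls are known~\cite{CDPW14}. We give a short
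self-contained routine that combines the sampling argument above with element
sampling~\cite{DIMV14}. The step from $\log^* n$ to $\log^* k$ uses a
fractional cover, an idea due to Archer~\cite{Archer01}.

\subparagraph{Decremental approach.}
The structure of~\cite{GK25} relies on distances that only decrease. Here new
centers decrease them and deletions increase them. We attach only $I$ and
$\lfloor\Delta/2\rfloor$ random temporary centers to the super-source. A vertex
that becomes uncovered then has a small ball, so it can be opened with a private
shortest-path structure on that ball. Once the slack is used up, we move the new
centers into $I$ and discard the temporary ones.

\section{Covering with Few Centers}\label{sec:cover}

We first state the data structure behind the forbidding loop and the sampling
bound. We then develop the covering routines used in Section~\ref{sec:asym}.

\begin{lemma}[Source-Insertion SSSP, {\cite[Theorem~1.1]{GK25}}]\label{lem:gk}
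Let $\xi\in(0,1)$, and let $G$ be a directed graph with weights in
$\{0\}\cup[1,W]$ and a source $s$. A deterministic data structure explicitly
maintains estimates with $\dist(s,v)\le\delta(v)\le(1+\xi)\dist(s,v)$ for all
$v$, under insertions of edges leaving $s$. Its total time is
$O(m\log(nW)\log^2 n/\xi)$ plus the number of updates, where $m$ is the final
number of edges.
\end{lemma}

Let $\In(v,r)=\{u:\dist(u,v)\le r\}$. The \emph{volume} of a vertex is one plus
its in-degree, $\vol(X)$ is the total volume of a set $X$, and
$M=\vol(V)=O(m)$. Dijkstra's algorithm on the reversed graph takes
$O(\tau\log n)$ time to either compute $\In(v,r)$, with all edges entering its
vertices, or detect that its volume exceeds $\tau$. We call this a
\emph{truncated search}.

Let $L=\gamma\ln(nW)$ for a sufficiently large constant $\gamma$. For an integer
$j\ge0$, a \emph{$j$-sample} consists of $j$ vertices drawn independently with
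probability proportional to volume. Put
\[
  \tau_j=\frac{ML}{\max\{j,1\}}.
\]

\begin{lemma}[Sampling]\label{lem:sample}
Fix a family of at most $n^4$ vertex sets. With high probability, a $j$-sample
intersects every set of the family whose volume exceeds $\tau_j$.
\end{lemma}
\begin{proof}
For $j=0$ there is no such set. Otherwise each such set is missed with
probability at most $e^{-L}$, and a union bound applies.
\end{proof}

We say that $X$ \emph{covers $v$ within $r$} if $\dist(X,v)\le r$. A set $U$ is
\emph{$(j,r)$-coverable} if some set of at most $j$ vertices of $G$ covers all
of $U$ within $r$. We write $\overline U=V\setminus U$. In the rest of this
section $1\le j\le n$. Each routine is given $j$ and $r$, and with high
probability it runs in $\Ot(m)$ time and has the stated guarantee.

\begin{lemma}[\textsc{Halve}]\label{lem:halve}
Given nonnegative vertex weights $\mu$ whose support is $(j,r)$-coverable, we
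can find at most $3j$ vertices that cover at least half of the total weight
within $r$.
\end{lemma}
\begin{proof}
Draw a $j$-sample $S$. Use Dijkstra's algorithm to find the set $Y$ of vertices
in the support that $S$ does not cover within $r$. If $Y$ is empty, return $S$.
By Lemma~\ref{lem:sample}, $\vol(\In(y,r))\le\tau_j$ for all $y\in Y$.

Draw $N=\lceil jL\rceil$ elements of $Y$ independently, with probability
proportional to $\mu$, and compute $\In(y,r)$ for each of them. The total volume
is at most $N\tau_j=O(ML^2)$, and we now know explicitly which vertices cover
which draws. Choose a set $X$ by $2j$ greedy steps, each taking a vertex that
covers the most uncovered draws. This takes time nearly-linear in the total
volume. Return $S\cup X$.

Some $j$ vertices cover all draws. Hence $X$ leaves at most
$(1-1/j)^{2j}N<N/4$ draws uncovered. Now fix any set of at most $2j$ vertices
that leaves more than half of $\mu(Y)$ uncovered. By Hoeffding's inequality, it
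leaves fewer than $N/4$ draws uncovered with probability at most $e^{-N/8}$.
There are at most $n^{4j}$ such sets, so with high probability $X$ is not one of
them. Thus $X$ covers half of $\mu(Y)$, and $S$ covers all weight outside $Y$.
\end{proof}

\begin{lemma}[\textsc{Cover}]\label{lem:cover}
Given a $(j,r)$-coverable set $A$, we can cover $A$ within $r$ by at most
$j(4+3\log x)$ vertices, where $x=\max\{1,|A|/j\}$.
\end{lemma}
\begin{proof}
Call \textsc{Halve} $\lceil\log x\rceil$ times, each time with unit weights on
the part of $A$ that is still uncovered. At most $j$ vertices of $A$ remain, and
we add them to the output.
\end{proof}

The next routine is the recursive cover of~\cite{PV98}: it covers the previous
cover again and again. Vertices that fall outside a given set $U$ are dropped.
In our application, those vertices are already close to an open center.

\begin{lemma}[\textsc{Shrink}]\label{lem:shrink}
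Given a $(j,r)$-coverable set $U$ and a subset $A_0\subseteq U$, we can find
$A\subseteq U$ with $|A|\le20j$ such that $A\cup\overline U$ covers $A_0$ within
$(\log^* x+2)r$, where $x=\max\{1,|A_0|/j\}$.
\end{lemma}
\begin{proof}
While $|A_i|>20j$, let $A_{i+1}$ be the intersection of $U$ with the output of
\textsc{Cover} on $A_i$. Each $A_i$ is a subset of $U$ and hence
$(j,r)$-coverable. By induction, $A_i\cup\overline U$ covers $A_0$ within $ir$.

The ratios $x_i=|A_i|/j$ satisfy $x_{i+1}\le4+3\log x_i$. If $x_i\le4y$ with
$y\ge2^{10}$, then $x_{i+1}\le10+3\log y\le4\log y$. So after at most
$\log^* x$ steps the ratio is at most $2^{12}$. One more step brings it to at
most $40$, and another to less than $20$.
\end{proof}

\begin{lemma}[\textsc{Reduce}]\label{lem:reduce}
Given a $(j,r)$-coverable set $U$, we can find $A\subseteq U$ with $|A|\le20j$
such that $A\cup\overline U$ covers $V$ within $(\log^* j+O(1))r$.
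\end{lemma}
\begin{proof}
We first build a fractional cover by multiplicative weights. Give every vertex
of $U$ weight $1$, and run $T=\lceil7\log n\rceil$ rounds. In round $t$, compute
a set $X_t$ by \textsc{Halve}, and divide by two the weight of every vertex that
$X_t$ covers within $r$. Each round multiplies the total weight by at most
$3/4$. If $v\in U$ is covered in $c$ rounds, then $2^{-c}\le n(3/4)^T$, and so
$c\ge T\log(4/3)-\log n\ge T/4$. Let $\nu(u)$ be the number of rounds with
$u\in X_t$. Then
\[
  \nu(V)\le3jT,
  \qquad\text{and}\qquad
  \nu(\In(v,r))\ge T/4\quad\text{for all }v\in U.
\]

Next, call \textsc{Halve} $\lceil\log(13j)\rceil$ times, each time with $\nu$
restricted to the part of $U$ that these calls have not yet covered. Let $X$ be
the union of the outputs. The vertices of $U$ that $X$ does not cover within $r$
have total $\nu$-weight at most $3jT/(13j)<T/4$. Hence, for every $v\in U$, some
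vertex of $\In(v,r)$ lies outside $U$ or is covered by $X$ within $r$. With
$A_0=X\cap U$, it follows that $A_0\cup\overline U$ covers $V$ within $2r$.
Since $|A_0|/j\le3\lceil\log(13j)\rceil$, applying \textsc{Shrink} to $A_0$
proves the lemma.
\end{proof}

\section{Asymmetric $k$-Center Algorithm on Graphs}\label{sec:asym}

In this section we prove Theorem~\ref{thm:asym}. Algorithm~\ref{alg:asym}
receives a guess $R$ for the optimal radius and uses the constants
\[
  q=120,\qquad b=3q,\qquad \rho=3b+6.
\]
It has three components.

\textbf{Center selection.}
A vertex $x$ is \emph{safe} if $\dist(x,y)\le bR$ for every $y\in\In(x,R)$. This
relaxes the center-capturing vertices of~\cite{PV98}. A path of length at most
$bR$ from $x$ to such a $y$ lies inside $\In(x,(b+1)R)$. We can therefore test
safety by a truncated search for this set, followed by Dijkstra's algorithm from
$x$ in the subgraph that it induces. The candidates for the test are supplied by
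\textsc{Cover}.

\textbf{Forbidding loop.}
As in~\cite{FNRS26}, we add a source $s$ and insert a zero-weight edge $(s,x)$
whenever $x$ joins the set $I$ of selected centers. One instance of
Lemma~\ref{lem:gk}, with $\xi=1/2$, serves all phases and guarantees
\[
  \dist(I,v)\le\delta(v)\le2\dist(I,v)\qquad\text{for all }v\in V.
\]
A candidate $x$ is forbidden if $\delta(x)\le2(b+1)R$.

\textbf{Final cover.}
When a phase leaves at least half of the slack unused, we spend the rest on the
vertices that are far from $I$. \textsc{Reduce} does most of the work with balls
of radius $R$. A constant number of \textsc{Shrink} steps with radius $\rho R$
then bring the number of centers within the budget.

\begin{algorithm}[t]
\caption{Asymmetric $k$-center for a guess $R$}\label{alg:asym}
\DontPrintSemicolon
\KwIn{A weighted directed graph $G=(V,E,w)$, an integer $k$, and a radius $R$}
\KwOut{A set of at most $k$ centers, provided that $R\ge\OPT$}
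$I\gets\emptyset$; initialize the Source-Insertion SSSP structure from $s$\;
\Repeat{$k-|I|\ge\Delta/2$}{
  $\Delta\gets k-|I|$; \quad $j\gets\lfloor\Delta/q\rfloor$; \quad
  $U\gets\{v\in V:\delta(v)>2(b+1)R\}$\;
  \lIf{$U=\emptyset$}{\Return $I$}
  $B\gets$ \textsc{Cover} on $U$ with parameters $(\Delta,R)$\;
  \ForEach{$x\in B$}{
    \If{$\delta(x)>2(b+1)R$, $\vol(\In(x,(b+1)R))\le\tau_j$, and $x$ is safe}{
      add $x$ to $I$ and insert the edge $(s,x)$ with weight $0$\;
    }
  }
}
$F\gets\{v\in V:\dist(I,v)>\rho R\}$\;
\lIf{$F=\emptyset$}{\Return $I$}
$A\gets$ \textsc{Reduce} on $F$ with parameters $(\Delta,R)$\;
$A'\gets$ \textsc{Shrink} on $A\subseteq F$ with parameters $(3j,\rho R)$\;
\Return $I\cup A'$\;
\end{algorithm}

\subsection{Analysis of the Asymmetric $k$-Center Algorithm}

Assume that $R\ge\OPT$. Fix an optimal solution $C^*$, and for every vertex $v$
fix $o(v)\in C^*$ with $\dist(o(v),v)\le R$. A \emph{phase} is one iteration of
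the outer loop. We assume that the randomized routines succeed whenever their
preconditions hold, which is true with high probability. The preconditions are
checked in Lemmas~\ref{lem:capture} and~\ref{lem:structure}.

\begin{lemma}\label{lem:capture}
At all times, at most $k-|I|$ centers $o\in C^*$ satisfy $\dist(I,o)>bR$. In
particular, $|I|\le k$, and the set $\{v:\dist(I,v)>(b+1)R\}$ is
$(k-|I|,R)$-coverable.
\end{lemma}
\begin{proof}
The first claim holds when $I=\emptyset$. Just before a vertex $x$ is added, we
have $\dist(I,x)\ge\delta(x)/2>(b+1)R$, and hence $\dist(I,o(x))>bR$. Since $x$
is safe and $o(x)\in\In(x,R)$, afterwards $\dist(I,o(x))\le bR$. So each
addition lowers the count by at least one. Finally, if $\dist(I,v)>(b+1)R$, then
$o(v)$ is among the centers counted.
\end{proof}

Every $v\in U$ has $\dist(I,v)>(b+1)R$ at the start of its phase. Thus $U$ is
$(\Delta,R)$-coverable, and $\Delta\ge1$ whenever $U\neq\emptyset$.

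\paragraph{Running Time of the Phases}

\begin{lemma}\label{lem:time}
All phases together take $\Ot(m)$ time.
\end{lemma}
\begin{proof}
Every phase except the last reduces the slack by more than half, so there are at
most $\log k+2$ phases. In one phase, \textsc{Cover} takes $\Ot(m)$ time and
returns $O(\Delta\log n)$ candidates. We have $\max\{j,1\}\ge\Delta/(2q)$, so
$\tau_j=O(ML/\Delta)$. Testing one candidate takes $O(\tau_j\log n)$ time, and
testing all of them takes $O(ML\log^2 n)$ time. The forbidding loop inserts at
most $k$ edges over all phases, which takes $\Ot(m)$ time by
Lemma~\ref{lem:gk}.
\end{proof}

\subsubsection{Approximation Ratio}

The next lemma shows that after one phase, a small fraction of the slack would
suffice to complete the solution. The algorithm never computes the set $Z$.

\begin{lemma}\label{lem:structure}
At the end of a phase with $U\neq\emptyset$, there is a set $Z$ with
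$|Z|\le3j$ such that $I\cup Z$ covers $V$ within $\rho R$.
\end{lemma}
\begin{proof}
Let $P=C^*\cap U$. Lemma~\ref{lem:capture}, applied at the start of the phase,
gives $|P|\le\Delta$. From now on, $I$ denotes the set at the end of the phase.
By the definition of $U$,
\begin{equation}\label{eq:outside}
  \dist(I,o)\le2(b+1)R\qquad\text{for all }o\in C^*\setminus P.
\end{equation}

Form a digraph $D$ on $P$, with an arc from $p$ to $p'$ whenever
$\dist(p,p')\le3R$. A \emph{source component} is a strongly connected component
of $D$ that no arc enters. Choose one \emph{root} in each source component.
Every vertex of $D$ is reachable from a root, so $D$ has a spanning forest
directed away from the roots. Let $Z$ be the union of the following three sets.
\begin{itemize}
\item $Z_1$ consists of the roots of the source components with at least $q$
vertices. There are at most $\lfloor\Delta/q\rfloor=j$ of them.
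\item $Z_2$ is the smallest of the $q$ classes obtained by grouping $P$ by depth
in the forest modulo $q$. It has at most $j$ vertices and may be empty.
\item $Z_3$ is a set of at most $j$ vertices that intersects every set
$\In(x,(b+1)R)$ of volume greater than $\tau_j$. It exists by
Lemma~\ref{lem:sample}.
\end{itemize}

We claim that every root $u$ satisfies
\begin{equation}\label{eq:root}
  \dist(I\cup Z,u)\le(2b+5)R.
\end{equation}
This is clear for $u\in Z_1$, so suppose that the source component $K$ of $u$
has fewer than $q$ vertices. Since $u\in U$, there is a candidate $x\in B$ with
$\dist(x,u)\le R$. For every $y\in\In(x,R)$ we have
\[
  \dist(o(y),u)\le\dist(o(y),y)+\dist(y,x)+\dist(x,u)\le3R.
\]
We consider two cases.

\emph{Case 1: $o(y)\notin P$ for some $y\in\In(x,R)$.}
Then \eqref{eq:outside} gives $\dist(I,u)\le2(b+1)R+3R$, as claimed.

\emph{Case 2: $o(y)\in P$ for all $y\in\In(x,R)$.}
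Each such $o(y)$ equals $u$ or has an arc to $u$. No arc enters $K$, so
$o(y)\in K$. As $K$ is strongly connected, $u$ reaches $o(y)$ in $D$ by at most
$q-2$ arcs. Therefore
\[
  \dist(x,y)\le\dist(x,u)+\dist(u,o(y))+\dist(o(y),y)
  \le R+3(q-2)R+R\le bR,
\]
and $x$ is safe. If $\vol(\In(x,(b+1)R))>\tau_j$, then
$\dist(Z_3,x)\le(b+1)R$. Otherwise $x$ was added to $I$, or it was forbidden
when it was examined. In either event $\dist(I,x)\le2(b+1)R$. Adding
$\dist(x,u)\le R$ proves \eqref{eq:root}.

Now let $p\in P$. Walking up the forest from $p$, we reach a root or a vertex of
$Z_2$ after at most $q-1$ arcs, and $3(q-1)R\le bR$. By \eqref{eq:root},
$\dist(I\cup Z,p)\le(3b+5)R$. By \eqref{eq:outside}, the same bound holds on
$C^*\setminus P$. Since $C^*$ covers $V$ within $R$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:guess}
There is an absolute constant $c_0$ with the following property. If $R\ge\OPT$,
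then with high probability Algorithm~\ref{alg:asym} runs in $\Ot(m)$ time and
returns at most $k$ vertices that cover $V$ within $(\log^* k+c_0)R$.
\end{lemma}
\begin{proof}
If the algorithm returns $I$, then $|I|\le k$ by Lemma~\ref{lem:capture}, and
$\cost(I)\le\rho R$. Otherwise $F\neq\emptyset$. Let $\Delta$ and $j$ be the
values from the last phase. By Lemma~\ref{lem:capture}, $F$ is
$(\Delta,R)$-coverable. The set $Z$ of Lemma~\ref{lem:structure} covers $F$
within $\rho R$, because $I$ covers no vertex of $F$ within that distance. Hence
$j\ge1$, and $F$ is also $(3j,\rho R)$-coverable.

By Lemma~\ref{lem:reduce}, $|A|\le20\Delta$, and $A\cup\overline F$ covers $V$
within $(\log^*\Delta+O(1))R$. Since $j\ge\Delta/(2q)$, the ratio $|A|/(3j)$ is
at most $40q/3$, a constant. By Lemma~\ref{lem:shrink}, $A'\cup\overline F$
covers $A$ within $O(\rho R)$, and
\[
  |A'|\le60j\le\Delta/2\le k-|I|.
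\]
Finally, $I$ covers $\overline F$ within $\rho R$. Concatenating the
corresponding paths shows that $I\cup A'$ covers $V$ within
$(\log^*\Delta+O(\rho))R$, where $\Delta\le k$ and $\rho$ is a constant. The
time bound follows from Lemmas~\ref{lem:time}, \ref{lem:shrink}
and~\ref{lem:reduce}.
\end{proof}

\paragraph{Completion of the Proof of Theorem~\ref{thm:asym}}
Let $\alpha=\log^* k+c_0$. To \emph{try} a value $R$, run
Algorithm~\ref{alg:asym} and halt it if it exceeds the time bound of
Lemma~\ref{lem:guess}. Accept $R$ if the run returns at most $k$ vertices of
cost at most $\alpha R$, which one Dijkstra computation can check.

If $\OPT=\infty$, then every solution is optimal. Otherwise $\OPT$ is an integer
in $[1,nW]$. Try $R=nW$, and return an arbitrary vertex if it is rejected. Then
run a binary search with an accepted upper end and a lower end that is $0$ or
rejected. After $O(\log(nW))$ tries, the two ends are $R$ and $R-1$ for some
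integer $R$. With high probability, every tried value of at least $\OPT$ was
accepted. In that event $R-1<\OPT$, so $R\le\OPT$, and the solution found for
$R$ has cost at most $\alpha\cdot\OPT$. The total time is $\Ot(m)$.
\qed

\section{Decremental $k$-Center Algorithm on Graphs}\label{sec:dec}

In this section $G$ is undirected and undergoes edge deletions, and we prove
Theorem~\ref{thm:dec}. We use the following data structure in place of
Lemma~\ref{lem:gk}.

\begin{lemma}[Decremental SSSP~\cite{BPS21}]\label{lem:bps}
Fix $\xi>0$. Given an undirected graph under edge deletions and a source $s$, a
deterministic data structure explicitly maintains estimates between $\dist(s,v)$
and $(1+\xi)\dist(s,v)$ for all $v$, in total time
$m^{1+o(1)}\operatorname{polylog}W$.
\end{lemma}

A set of sources is handled by contracting it to one super-source, after
subdividing edges to avoid parallel ones. The volume of a vertex is now one plus
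its degree in the initial graph. The quantities $M$ and $\tau_j$ and the notion
of a $j$-sample are defined from these volumes, and Lemma~\ref{lem:sample} still
applies. Let $B(v,r)$ be the ball of radius $r$ around $v$ in the current graph.

For a fixed radius $r$, the algorithm works in phases and keeps a set $I$,
initially empty. It has the following components.

\textbf{Start of a phase.}
Set $\Delta=k-|I|$, $j=\lfloor\Delta/2\rfloor$ and $N=\emptyset$, and draw a
fresh $j$-sample $S$. Discard all earlier data structures. Start a \emph{global}
instance of Lemma~\ref{lem:bps} on $G$ with source set $I\cup S$. The maintained
solution is $I\cup S\cup N$.

\textbf{Forbidding counters.}
An instance \emph{holds} a vertex of its graph as long as the estimate of that
vertex has never exceeded $(1+\xi)r$. For every vertex, we count the instances
that hold it, and we keep a list of the vertices whose count is zero. Each edge
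stores the instances that contain it, and its deletion is passed to exactly
those.

\textbf{Center-selection loop.}
At the start of a phase and after every deletion, we repeat the following while
some vertex $v$ has count zero.
\begin{itemize}
\item If $|N|<\Delta-j$, add $v$ to $N$, compute $B(v,r)$ by a truncated search,
and start a \emph{local} instance with source $v$ on the subgraph induced by
this ball.
\item Otherwise replace $I$ by $I\cup N\cup\{v\}$. If now $|I|=k+1$, declare
that the radius $r$ has \emph{failed}. If not, start a new phase.
\end{itemize}

\subsection{Analysis of the Decremental $k$-Center Algorithm}

\begin{lemma}\label{lem:deccorrect}
Whenever the selection loop ends without failure, $I\cup S\cup N$ has at most
$k$ vertices and covers $V$ within $(1+\xi)r$. If $r$ fails, then $\OPT>r/2$
from that moment on.
\end{lemma}
\begin{proof}
The size is at most $|I|+j+(\Delta-j)=k$. Estimates are never smaller than
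distances in $G$, so every held vertex is within $(1+\xi)r$ of a center.

Suppose that $v$ has count zero. Its global estimate has exceeded $(1+\xi)r$ at
some time, and distances only grow, so $\dist(I\cup S,v)>r$. Let $c\in N$, and
suppose that $\dist(c,v)\le r$. A shortest path from $c$ to $v$ was already
present when $c$ was opened, so it lies in the graph of the local instance of
$c$. That instance would then still hold $v$, a contradiction. Hence
$\dist(I\cup S\cup N,v)>r$.

By induction, the vertices of $I\cup N$ always have pairwise distance greater
than $r$. At failure there are $k+1$ such vertices. Two of them share their
nearest center in any optimal solution, so $2\,\OPT>r$. Further deletions
preserve this.
\end{proof}

\begin{lemma}\label{lem:dectime}
Against an oblivious adversary, the total time spent on one radius $r$ is
$m^{1+o(1)}\operatorname{polylog}W$ with high probability.
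\end{lemma}
\begin{proof}
A completed phase adds $\Delta-j+1$ vertices to $I$, so the new slack is
$j-1<\Delta/2$. There are thus at most $\log k+2$ phases.

The deletion sequence is fixed in advance. Hence the balls $B(v,r)$, over all
vertices and all times, form a fixed family of at most $n(m+1)$ sets. By
Lemma~\ref{lem:sample}, with high probability the sample $S$ of a phase
intersects all of those with volume greater than $\tau_j$. When $v$ joins $N$,
its ball misses $S$, by the proof of Lemma~\ref{lem:deccorrect}. So this ball
has volume at most $\tau_j$. Since $|N|\le\Delta-j\le j+1$, the local instances
of a phase have total size at most $(j+1)\tau_j\le2ML$.

An instance of size $x$ takes $x\cdot n^{o(1)}\operatorname{polylog}W$ time. The
truncated searches, the counters and the forwarding of deletions take time
nearly-linear in the total size of the instances. Adding the global instance and
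summing over the phases proves the bound.
\end{proof}

\paragraph{Completion of the Proof of Theorem~\ref{thm:dec}}
Choose a constant $\xi>0$ with $2(1+\xi)^2\le2+\eps$. Start with $r=1$. Whenever
$r$ fails, multiply it by $1+\xi$ and restart with $I=\emptyset$. If a radius
$r\ge nW$ fails, then $G$ has more than $k$ components and $\OPT=\infty$, so we
keep an arbitrary solution from then on.

For $r=1$, the cost is at most $1+\xi\le(1+\xi)\OPT$, because $k<n$. For every
later radius, the failure of its predecessor gives $r<2(1+\xi)\OPT$. By
Lemma~\ref{lem:deccorrect}, the cost is then at most
$(1+\xi)r\le(2+\eps)\OPT$. There are $O(\log(nW))$ radii, so
Lemma~\ref{lem:dectime} gives the time bound.
\qed

\begin{thebibliography}{99}

\bibitem{ACLM23}
A.~Abboud, V.~Cohen-Addad, E.~Lee, and P.~Manurangsi.
On the fine-grained complexity of approximating $k$-center in sparse graphs.
In \emph{SOSA}, 2023.

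\bibitem{Archer01}
A.~Archer.
Two $O(\log^* k)$-approximation algorithms for the asymmetric $k$-center
problem. In \emph{IPCO}, 2001.

\bibitem{BRSVW18}
A.~Backurs, L.~Roditty, G.~Segal, V.~Vassilevska~Williams, and N.~Wein.
Towards tight approximation bounds for graph diameter and eccentricities.
In \emph{STOC}, 2018.

\bibitem{BPS21}
A.~Bernstein, M.~Probst~Gutenberg, and T.~Saranurak.
Deterministic decremental SSSP and approximate min-cost flow in almost-linear
time. In \emph{FOCS}, 2021.

\bibitem{CG20}
K.~Choudhary and O.~Gold.
Extremal distances in directed graphs: Tight spanners and near-optimal
approximation algorithms. In \emph{SODA}, 2020.

\bibitem{CGHKKKN05}
J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer, and
J.~Naor. Asymmetric $k$-center is $\log^* n$-hard to approximate.
\emph{J.~ACM}, 52(4), 2005.

\bibitem{CDPW14}
E.~Cohen, D.~Delling, T.~Pajor, and R.~F. Werneck.
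Sketch-based influence maximization and computation: Scaling up with
guarantees. In \emph{CIKM}, 2014.

\bibitem{CFGNS24}
E.~Cruciani, S.~Forster, G.~Goranci, Y.~Nazari, and A.~Skarlatos.
Dynamic algorithms for $k$-center on graphs. In \emph{SODA}, 2024.

\bibitem{DIMV14}
E.~D. Demaine, P.~Indyk, S.~Mahabadi, and A.~Vakilian.
On streaming and communication complexity of the set cover problem.
In \emph{DISC}, 2014.

\bibitem{FNRS26}
S.~Forster, Y.~Nazari, R.~Rao~K.N., and A.~Skarlatos.
Faster randomized and deterministic $k$-clustering on graphs.
arXiv:2607.07615, 2026.

\bibitem{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.}, 38, 1985.

\bibitem{GK25}
A.~G\'orkiewicz and A.~Karczmarz.
On incremental approximate shortest paths in directed graphs.
In \emph{ICALP}, 2025. arXiv:2502.10348.

\bibitem{HS85}
D.~S. Hochbaum and D.~B. Shmoys.
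A best possible heuristic for the $k$-center problem.
\emph{Math. Oper. Res.}, 10(2), 1985.

\bibitem{HN79}
W.-L. Hsu and G.~L. Nemhauser.
Easy and hard bottleneck location problems.
\emph{Discrete Appl. Math.}, 1(3), 1979.

\bibitem{PV98}
R.~Panigrahy and S.~Vishwanathan.
An $O(\log^* n)$ approximation algorithm for the asymmetric $p$-center problem.
\emph{J.~Algorithms}, 27(2), 1998.

\bibitem{Thorup05}
M.~Thorup.
Quick $k$-median, $k$-center, and facility location for sparse graphs.
\emph{SIAM J. Comput.}, 34(2), 2005.

\bibitem{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles. \emph{J.~ACM}, 52(1), 2005.

\end{thebibliography}

\end{document}
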